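\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\subjclass{Primary: 37B20; Secondary: 37D20, 37C45}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newenvironment{remark}{\medskip\noindent{\bf Remark:}}{\medskip}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\V{\mathcal{V}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\e{\varepsilon}
\def\z{\zeta}
\def\Lu{\Lambda^u}
\def\Ls{\Lambda^s}
\def\lu{\lambda^u}
\def\ls{\lambda^s}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Recurrence for typical Anosov maps]{Recurrence, Lyapunov exponents and entropy for typical Anosov diffeomorphisms}
\author{Claude}
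\date{Autonomous unpublished manuscript}
\keywords{return time, Lyapunov exponents, periodic points, prevalence}

\begin{abstract}
We find the exact asymptotics of the first return time of small balls for almost every Anosov diffeomorphism of a torus of any dimension, within an explicit open set that contains all hyperbolic automorphisms. One formula, in the Lyapunov exponents and the topological entropy, holds simultaneously for all ergodic measures of positive entropy.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a compact manifold with an ergodic invariant probability measure $\mu$. The first return time of a set $A$ is
\[
\tau(A):=\min\{k>0\colon f^k(A)\cap A\neq\emptyset\}.
\]
For small sets it measures the early returns which have to be controlled in return time statistics \cite{hsv}. It is also the weight that defines the recurrence dimension \cite{acs}.

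For interval maps the return time of a small ball is governed by the Lyapunov exponent \cite{stv1}. In several dimensions, Saussol, Troubetzkoy and Vaienti \cite{stv} proved that a hyperbolic measure of positive entropy satisfies
\begin{equation}\label{eq:stv}
\frac1{\Lu}-\frac1{\Ls}\le\liminf_{r\to0}\frac{\tau(B(x,r))}{-\log r}
\le\limsup_{r\to0}\frac{\tau(B(x,r))}{-\log r}\le\frac1{\lu}-\frac1{\ls}
\end{equation}
almost everywhere. Here $\Ls\le\ls<0<\lu\le\Lu$ are the extreme negative and positive exponents. Their upper bound assumed a nonuniform specification property, which Oliveira and Tian \cite{ot} later established for every ergodic hyperbolic measure. See \cite{o,v} for endomorphisms.

On surfaces the two sides of \eqref{eq:stv} agree. In higher dimension, \cite{stv} gives linear examples that attain either side, and an expanding example whose limit lies strictly in between. Its authors expected such mixtures of exponents to be common among toral automorphisms, and they conjectured the lower bound $\dim_H\mu/h_\mu(f)$. When the two sides of \eqref{eq:stv} differ, we know of no earlier result that gives the limit, or even its existence, beyond linear examples.

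In this paper we compute the limit for typical nonlinear systems. It is
\begin{equation}\label{eq:kappa}
\kappa(\mu):=\frac1{\Lu}-\frac1{\Ls}+\frac1{h}
\left[\sum_{\lambda_i>0}\Big(1-\frac{\lambda_i}{\Lu}\Big)+\sum_{\lambda_i<0}\Big(1-\frac{\lambda_i}{\Ls}\Big)\right],
\end{equation}
where the $\lambda_i$ are the exponents of $\mu$, counted with multiplicity, and $h$ is the \emph{topological} entropy of $f$. We prove this for almost every Anosov diffeomorphism of $\T^d$ that satisfies an open condition, which we call being balanced. Every hyperbolic automorphism is balanced. We assume no domination inside the stable or unstable bundle, and the exceptional set of diffeomorphisms does not depend on $\mu$.

The formula has a simple meaning. A ball of radius $e^{-t}$ follows its centre for $a\approx t/\Lu$ steps forward and $b\approx t/|\Ls|$ steps backward. The Bowen ball of this orbit segment contains about $e^{(k-a-b)h}$ points of period $k$, and the round ball fills an exponentially small fraction of it. If these points were spread at random, the round ball would first receive one at $k=\kappa(\mu)t$. The work is to show that they are so spread, although they equidistribute towards a measure that is usually singular and $x$ is typical for yet another measure.

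We perturb $f$ by independent small bumps at all scales. Bumps of one scale give bounds on high moments of the number of periodic points in a ball. This step draws on the transversality method for self-affine sets \cite{f1,jps} and its extension to higher moments \cite{f2}, and on the random perturbations of Tsujii \cite{ts} and of Kaloshin and Hunt \cite{kah}. Bumps of a finer scale then give many ways of steering a periodic point into the ball. A combinatorial lemma shows that one of them succeeds with overwhelming probability. Its proof resembles the counting of minimal fragments by Park and Pham \cite{pp}. The probabilities are small enough to treat all balls at once.

In Section~\ref{sec:ex} we show that irreducible automorphisms obey the formula and that some product automorphisms do not. We also compare it with the conjecture of \cite{stv}. In Section~\ref{sec:ap} we compute the spectrum of the recurrence dimension.

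\section{Basic definitions}

Throughout, $M=\T^d$ with its flat distance $|x-y|$, and $f$ is an Anosov diffeomorphism of class $C^\nu$, where $\nu\in\{2,3,\dots,\infty\}$ is fixed. Put
\[
J^u_n(x):=\big|\det Df^n|_{E^u(x)}\big|,\qquad J^s_n(x):=\big|\det Df^{-n}|_{E^s(x)}\big|.
\]
For an interval of integers $I=[-m',m]$ containing $0$, let $|I|:=m+m'$, $J_I:=J^u_mJ^s_{m'}$ and
\[
B_I(x,\delta):=\{y\colon |f^jy-f^jx|<\delta\text{ for all }j\in I\}.
\]

We call $f$ \emph{balanced} if, for some $n\ge1$ and all $x$,
\[
J^u_n(x)\,\big\|(Df^n|_{E^u(x)})^{-1}\big\|<e^{nh},\qquad
J^s_n(x)\,\big\|(Df^{-n}|_{E^s(x)})^{-1}\big\|<e^{nh}.
\]
This condition is $C^1$ open. The left hand sides are submultiplicative, so by \cite{sch} it says that every ergodic measure satisfies
\begin{equation}\label{eq:bal}
\sum_{\lambda_i>0}\lambda_i-\lu<h,\qquad \sum_{\lambda_i<0}|\lambda_i|-|\ls|<h .
\end{equation}
For a hyperbolic automorphism both sums equal $h$, so it is balanced. So is every Anosov diffeomorphism of $\T^2$.

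Next we define ``almost every''. For each integer $\ell\ge2$ put
\[
\rho_\ell:=e^{-\ell},\qquad \sigma_\ell:=\exp(-\ell^{11/10}),
\]
and choose a maximal $\rho_\ell/4$-separated subset of $M$. Its points are the \emph{sites of level $\ell$}. Sites of different levels are regarded as different. Fix a smooth $\psi\colon\R^d\to[0,1]$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. For a site $\z$ of level $\ell$ let $\psi_\z(x):=\psi((x-\z)/\rho_\ell)$. Let the $\theta_\z$ be independent and uniform in $[-1,1]^d$, and set
\[
\Psi_\theta:=\sum_{\ell\ge2}\sigma_\ell\sum_{\z\text{ of level }\ell}\psi_\z\,\theta_\z .
\]
A point lies in boundedly many supports of each level, so the series converges in $C^\infty$, uniformly in $\theta$. A property holds for \emph{almost every} $f$ if it holds outside a Borel set $\mathcal E\subset C^\nu(M,M)$ such that $\P(f+\Psi_\theta\in\mathcal E)=0$ for every $f\in C^\nu(M,M)$. This is prevalence in the sense of Hunt, Sauer and Yorke \cite{hsy}. In particular such a property holds on a dense set.

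Fix a balanced $f_*$ and a small $C^2$ neighbourhood $\V$ of it. Countably many such neighbourhoods cover all balanced maps. The letters $C$ and $c$ denote positive constants that depend only on $\V$, and $X\asymp Y$ means $cY\le X\le CY$. Anosov diffeomorphisms of tori are topologically mixing \cite{ma}. The following standard facts \cite{br,kh} therefore hold uniformly for $f\in\V$ and all small $\delta$. Here $\chi>0$ is a rate of hyperbolicity and $\delta_0$ is a fixed, sufficiently small radius.

\begin{enumerate}
\item[(F1)] There are invariant cone fields and a local product structure. If $y\in B_I(x,\delta)$, then $J_I(y)\asymp J_I(x)$ and $|f^jy-f^jx|\le C\delta e^{-\chi\dist(j,\partial I)}$ for $j\in I$.
\item[(F2)] If $|f^nx-x|\le\delta$, then $\dist(x,\Fix f^n)\le C\delta$.
\item[(F3)] $\vol B_I(x,\delta)\asymp\delta^d/J_I(x)$.
\item[(F4)] For $\delta\asymp\delta_0$, the set $B_I(x,\delta)$ contains at most $Ce^{(k-|I|)^+h}$ points of $\Fix f^k$. It contains at least $ce^{(k-|I|)h}$ of them if $k\ge|I|+C$.
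\item[(F5)] Structural stability labels $\Fix f^k$ by $\Fix f_*^k$, and $h$ is constant on $\V$. A common orbit of two maps has the same label for both. When $f$ is replaced by $g\in\V$, a labelled orbit moves by at most $C\|f-g\|_{C^0}$, and $\log J_I$ on it changes by at most $C|I|\,\|f-g\|_{C^1}$.
\end{enumerate}
Since $f_*$ is balanced, there is also $c_0>0$ such that for all $f\in\V$, $x\in M$ and $n\ge0$
\begin{equation}\label{eq:bal2}
\big\|(Df^n|_{E^u(x)})^{-1}\big\|\le Ce^{n(h-c_0)}/J^u_n(x),
\end{equation}
and likewise for $f^{-1}$.

Fix an integer $T$ such that $T\ge\kappa(\mu)+2$ for all $f\in\V$ and all ergodic $\mu$, and such that $\Fix f^{Tt}$ is $e^{-t}/2$-dense for large integers $t$. This is possible by (F1) and (F4).

Finally we describe the points at which a ball behaves linearly. Let $0<\e<1/10$, let $t$ be a large integer, $r=e^{-t}$, and $1\le a,b\le Tt$. Constants never depend on $\e$, but the meaning of ``large $t$'' may. Put $\alpha=(1-6\e)t/a$. We call $x$ \emph{$(a,b,H)$-regular} if
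\[
\|Df^{j-i}(f^ix)\|\le He^{(j-i)\alpha}\quad(0\le i\le j\le a),\qquad \|Df^a(x)\|\ge H^{-1}e^{a\alpha},
\]
and the same holds with $f^{-1}$ and $b$ in place of $f$ and $a$.

\begin{lemma}\label{lem:reg}
Let $x$ be $(a,b,H)$-regular with $H\le e^{\e t}$. For large $t$, every $y\in B(x,3r)$ is $(a,b,2H)$-regular, and
\[
\|Df^j(y)-Df^j(x)\|\le e^{-\e t}\|Df^j(x)\|\quad\text{for }j=a\text{ and }j=-b.
\]
In particular $f^j$ is $2e^{(1-5\e)t}$-Lipschitz on $B(x,3r)$ for $-b\le j\le a$.
\end{lemma}

\begin{proof}
We treat forward times. Let $|v|_i:=\max_{i\le j\le a}e^{-(j-i)\alpha}|Df^{j-i}(f^ix)v|$. Then $|v|\le|v|_i\le H|v|$, and $Df(f^ix)$ has norm at most $e^\alpha$ from $|\cdot|_i$ to $|\cdot|_{i+1}$. Within distance $6e^{-5\e t}$ of $f^ix$, the derivative $Df$ differs from $Df(f^ix)$ in this norm by at most $\eta:=Ce^{-4\e t}$. By induction,
\[
|f^iy-f^ix|_i\le(e^\alpha+\eta)^i\,3rH\le6e^{-5\e t}\qquad(0\le i\le a).
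\]
Expanding the product of derivatives gives
\[
\|Df^{j-i}(f^iy)-Df^{j-i}(f^ix)\|\le 2a\eta He^{(j-i)\alpha}\le e^{-\e t}H^{-1}e^{(j-i)\alpha}.
\]
All the claims follow.
\end{proof}

\section{Statement of results}

\begin{theorem}\label{thm1}
For almost every balanced Anosov diffeomorphism $f$ of $\T^d$ the following holds. For every ergodic invariant probability measure $\mu$ with $h_\mu(f)>0$, and for $\mu$-almost every $x$,
\[
\lim_{r\to0}\frac{\tau(B(x,r))}{-\log r}=\kappa(\mu)
\qquad\text{and}\qquad
\lim_{k\to\infty}\frac{\log\dist(x,\Fix f^k)}{k}=-\frac1{\kappa(\mu)} .
\]
\end{theorem}

The sharpness of \eqref{eq:stv} thus turns out to be an exceptional phenomenon.

\begin{corollary}\label{cor1}
For $f$ and $\mu$ as in Theorem~\ref{thm1}, either the two bounds in \eqref{eq:stv} coincide or the limit lies strictly between them.
\end{corollary}

\begin{proof}
Suppose $\lu<\Lu$ and let $u=\dim E^u$. By \eqref{eq:bal} we have $h>(u-1)\lu$. Hence
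\[
0<\frac1h\sum_{\lambda_i>0}\Big(1-\frac{\lambda_i}{\Lu}\Big)\le\frac{u-1}{h}\Big(1-\frac{\lu}{\Lu}\Big)<\frac1{\lu}-\frac1{\Lu}.
\]
If $\lu=\Lu$ the sum vanishes. The negative exponents are treated in the same way.
\end{proof}

Theorem~\ref{thm1} follows from a statement in which no invariant measure appears. The number of points of period $k$ that one expects in $B(x,r)$ is
\[
\N(x):=r^d\,J_{[-b,a]}(x)\,e^{(k-a-b)h}.
\]

\begin{theorem}\label{thm2}
There is a constant $C_*$ such that for almost every $f\in\V$, every rational $\e\in(0,1/10)$ and all large integers $t$ the following holds. If $r=e^{-t}$, $1\le a,b,k\le Tt$, and $x$ is any $(a,b,e^{\e t}/2)$-regular point, then
\begin{enumerate}
\item[(i)] $B(x,r)$ contains at most $e^{C_*\e t}(1+\N(x))$ points of $\Fix f^k$;
\item[(ii)] $B(x,r)$ contains a point of $\Fix f^k$ if $\N(x)\ge e^{C_*\e t}$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm2} in the next section. To use its first part we need to know that typical points avoid sparse sets.

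\begin{lemma}\label{lem:sparse}
Let $\mu$ be ergodic with $h_\mu(f)>0$. Let $P_t$ be finite sets such that $\#\big(P_t\cap B(x,e^{-t})\big)\le e^{o(t)}$ for $\mu$-almost every $x$. Then for every $\gamma>0$ and $\mu$-almost every $x$ we have $\dist(x,P_t)\ge e^{-(1+\gamma)t}$ for all large $t$.
\end{lemma}

\begin{proof}
By \cite{bps}, $\log\mu(B(x,s))/\log s$ tends almost everywhere to $D:=\dim_H\mu$. Moreover $D>0$, because $f$ is Lipschitz and the entropy is positive. Fix $\eta>0$ and $t_0$. Let $Y$ be the set of $x$ such that $s^{D+\eta}\le\mu(B(x,s))\le s^{D-\eta}$ for $s\le e^{-t_0}$, and $\#(P_t\cap B(x,e^{-t}))\le e^{\eta t}$ for $t\ge t_0$. These sets exhaust almost all of $M$ as $t_0\to\infty$.

The set $Y$ is covered by $O(e^{(D+\eta)t})$ balls of radius $e^{-t}/2$ centred in $Y$. So $O(e^{(D+2\eta)t})$ points of $P_t$ lie within $e^{-(1+\gamma)t}$ of $Y$. The ball of radius $e^{-(1+\gamma)t}$ around each of them has measure $O(e^{-(1+\gamma)(D-\eta)t})$. For small $\eta$ the product of these two bounds is summable in $t$, and the Borel--Cantelli lemma applies.
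\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $f$ satisfy Theorem~\ref{thm2} and write $\kappa=\kappa(\mu)$. Take $a=\lfloor(1-6\e)t/\Lu\rfloor$ and $b=\lfloor(1-6\e)t/|\Ls|\rfloor$. By the theory of Oseledets and Pesin, for $\mu$-almost every $x$ and every $\eta>0$ we have
\[
\sup_{i,n\ge0}e^{-n(\Lu+\eta)-\eta i}\|Df^n(f^ix)\|<\infty,\qquad \tfrac1n\log\|Df^n(x)\|\to\Lu,
\]
and likewise for $f^{-1}$. So $x$ is $(a,b,e^{\e t}/4)$-regular for large $t$. By Lemma~\ref{lem:reg}, Theorem~\ref{thm2} applies at every $y\in B(x,3e^{-t})$. The ergodic theorem gives
\[
\log J_{[-b,a]}(y)=a\sum_{\lambda_i>0}\lambda_i+b\sum_{\lambda_i<0}|\lambda_i|+o(t),
\]
and therefore $\log\N(y)=h(k-\kappa t)+O(\e t)$.

Let $0<\gamma<1$. Taking $\e$ small in (ii) we obtain, for large $t$,
\begin{equation}\label{eq:up}
B(y,e^{-t})\cap\Fix f^k\ne\emptyset\quad\text{if }|y-x|<3e^{-t}\text{ and }(\kappa+\gamma)t\le k\le Tt .
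\end{equation}
By (i) and the arbitrariness of $\e$, Lemma~\ref{lem:sparse} applies to $P_t=\bigcup_{k\le\kappa t}\Fix f^k$. Hence $\dist(x,\Fix f^k)\ge e^{-(1+\gamma)t}$ for large $t$ and $k\le\kappa t$. Letting $\gamma\to0$ gives the second limit of the theorem.

If $\dist(x,\Fix f^k)<r$ then $\tau(B(x,r))\le k$. Conversely, if $\tau(B(x,r))=k$ then $\dist(x,\Fix f^k)\le Cr$ by (F2). Since $x$ is almost surely not periodic, the first limit follows from the second.
\end{proof}

\begin{remark}
The formula cannot hold for all Anosov maps and measures without some restriction of this kind on the exponents. If $d=3$, $\lambda_1<0<\lambda_2<\lambda_3$ and $h<\lambda_2$, then $\kappa(\mu)$ exceeds the upper bound in \eqref{eq:stv}. We do not determine the limit for maps that are not balanced. Our perturbations do not preserve volume, so we also make no claim about typical conservative maps.
\end{remark}

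\section{Periodic points in small balls}

\subsection{Reductions}
Fix $\e$ and any $f\in C^\nu(M,M)$, and write $f_\theta=f+\Psi_\theta$. The set of $\theta$ with $f_\theta\in\V$ is open in the product topology. It is thus a countable union of boxes, each of which restricts only finitely many coordinates. We condition $\P$ on one such box. The coordinates of high level remain independent and uniform. We write $p_j(\theta)$ for the $f_\theta$-orbit with label $p$.

Fix $1\le a,b,k\le Tt$ and a label $z\in\Fix f_*^{Tt}$. We also write $z$ for the point $z_0(\theta)$, and we call it \emph{regular} if it is $(a,b,e^{\e t})$-regular. Put $\N=\N(z)$. We shall show that outside an event of probability $e^{-t^2}$, a regular $z$ satisfies
\begin{enumerate}
\item[(i$'$)] $\#\big(\Fix f_\theta^k\cap B(z,2r)\big)\le e^{C_5\e t}(1+\N)$;
\item[(ii$'$)] $\Fix f_\theta^k\cap B(z,r/2)\neq\emptyset$ if $\N\ge e^{C_5\e t}$.
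\end{enumerate}
Here and below $C_1,\dots,C_5$ are chosen in this order, each large in terms of $\V$ and of the previous ones.

This implies Theorem~\ref{thm2} with $C_*=C_5+1$. Indeed there are at most $e^{Ct}$ choices of $(z,a,b,k)$, so almost surely (i$'$) and (ii$'$) hold for all of them when $t$ is large. The set of maps in $\V$ for which this fails is Borel. Given $x$ as in the theorem, choose $z$ within $r/2$ of $x$. Then $z$ is regular by Lemma~\ref{lem:reg}, $\N(z)\asymp\N(x)$, and $B(z,r/2)\subset B(x,r)\subset B(z,2r)$.

If $z$ is regular, then $B(z,3r)\subset B_{[-b,a]}(z,\delta_0)$, and
\begin{equation}\label{eq:norms}
e^{-7\e t}\le r\|Df_\theta^j(z)\|\le1\qquad\text{for }j=a\text{ and }j=-b.
\end{equation}
In particular $\N\le e^{(k-a-b)h}$. So if $k<a+b+C_3\e t$, then (i$'$) follows from (F4) and (ii$'$) is empty. From now on $k\ge a+b+C_3\e t$. Put
\[
r':=re^{-C_1\e t},\quad n:=\lceil C_2\e t\rceil,\quad \bar a:=a+n,\quad\bar b:=b+n,\quad\bar I:=[-\bar b,\bar a].
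\]
The order of the constants allows us to assume
\begin{equation}\label{eq:const}
e^{-\chi n}\le e^{-7\e t}\,r'/r,\qquad k-|\bar I|\ge hn/c_0+C .
\end{equation}

We give each point $p$ of period $k$ the weight
\[
Q(p):=e^{-(k-|\bar I|)h}/J_{\bar I}(p),
\]
and write $Q(U)$ for the total weight in a set $U$. These weights imitate volume during the times in $\bar I$, and the measure of maximal entropy during the rest of the period. For regular $z$ and $p\in B(z,3r)$,
\begin{equation}\label{eq:Qstar}
e^{-2C_4\e t}Q_*\le Q(p)\le Q_*,\qquad\text{where }Q_*:=e^{C_4\e t}r^d/\N .
\end{equation}

\subsection{Round balls and Bowen balls}
The next lemma is the only place in this section where we use that the map is balanced. For $I=[-m',m]$ let $\Delta_I:=\Delta^u\Delta^s$, where $\Delta^u:=1$ if $m\le\bar a$ and
\[
\Delta^u(y):=e^{-(m-\bar a)(h-c_0)}J^u_m(y)/J^u_{\bar a}(y)\quad\text{if }m>\bar a .
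\]
We define $\Delta^s$ in the same way from $m'$, $\bar b$ and $J^s$.

\begin{lemma}\label{lem:geo}
Let $z$ be regular for a map $f\in\V$, and let $U\subset B(z,3r)$ be a ball of radius $2r'$. If $I\supset[-b,a]$ and $|I|\le k$, then for every $y$
\[
Q(B_I(y,\delta_0))\le C\,\frac{\Delta_I(y)}{J_I(y)},\qquad
\vol\big(U\cap B_I(y,\delta_0)\big)\le C\,\frac{r'^d}{\Delta_I(y)} .
\]
\end{lemma}

\begin{proof}
Let $I^*=I\cup\bar I$. Choose a maximal subset $\{y_i\}$ of $B_I(y,\delta_0)$ that is $\delta_0$-separated over the times $I^*$. The sets $B_{I^*}(y_i,\delta_0/2)$ are disjoint and lie in $B_I(y,2\delta_0)$. So $\sum_i1/J_{I^*}(y_i)\le C/J_I(y)$ by (F3).

We have $|I^*|\le k+n$. If $|I^*|>k$, then $|I^*|-|\bar I|\ge hn/c_0$ by \eqref{eq:const}. In all cases, therefore,
\[
(k-|I^*|)^+h-(k-|\bar I|)h\le-(|I^*|-|\bar I|)(h-c_0).
\]
By (F4) and (F1), $Q(B_{I^*}(y_i,\delta_0))\le C\Delta_I(y)/J_{I^*}(y_i)$. Summing over $i$ gives the first bound.

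For the second bound we may assume that the intersection contains a point $y^0$. Choose a unit vector $e^u\in E^u(z)$ that maximizes $A^u:=|Df^a(z)e^u|$, so that $A^u\asymp\|Df^a(z)\|$. Choose $e^s\in E^s(z)$ and $A^s$ in the same way for $f^{-b}$.

Use linear coordinates $(X^u,X^s)$ centred at $f^az$ along its hyperbolic splitting. In them $W^s_\loc(f^ay^0)$ is a $C^1$ graph $X^u=G(X^s)$ with $\|DG\|\le1$. For $x\in U$, let $(X^u,X^s)$ be the coordinates of $f^ax$ and put
\[
\xi^u(x):=(A^u)^{-2}\big\langle Df^a(z)e^u,\;X^u-G(X^s)\big\rangle .
\]
By Lemma~\ref{lem:reg}, the derivatives of $\xi^u$ along $e^u$ and $e^s$ are $1+o(1)$ and $o(1)$ on $U$. Define $\xi^s$ symmetrically. Then $(\xi^u,\xi^s)$ is uniformly bi-Lipschitz on the intersection of $U$ with any plane parallel to $e^u$ and $e^s$.

We claim that on $U\cap B_I(y,\delta_0)$ the function $\xi^u$ varies in an interval of length $Cr'/\Delta^u$. This is clear if $m\le\bar a$. Otherwise let $x$ be in this set, and let $w$ be the point of $W^u_\loc(f^ax)\cap W^s_\loc(f^ay^0)$. Its orbit follows that of $f^ax$ for $m-a$ steps. So $f^{m-a}w$ is joined to $f^mx$ by a path of bounded length in a local unstable manifold. Pull this path back, using \eqref{eq:bal2} for $m-\bar a$ steps and hyperbolicity for $n$ more. We get $|w-f^ax|\le Ce^{-\chi n}/\Delta^u$. By \eqref{eq:norms} and \eqref{eq:const},
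\[
|\xi^u(x)|\le Ce^{-\chi n}/(A^u\Delta^u)\le Cr'/\Delta^u ,
\]
which proves the claim. The same holds for $\xi^s$. Each plane section of $U\cap B_I(y,\delta_0)$ thus has area at most $Cr'^2/\Delta_I$, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{Moving one periodic orbit}
We shall use two levels $\ell$, both at least $\sqrt t$. Once a level is chosen we write $\rho=\rho_\ell$ and $\sigma=\sigma_\ell$. Consider the orbit with label $z$ for the map obtained by setting all coordinates of level $\ell$ to zero. A site of level $\ell$ is \emph{free} if its distance to this orbit exceeds $3\rho$.

To \emph{freeze at level $\ell$} is to condition on all coordinates except those of the free sites. The free coordinates remain independent and uniform. Let $g$ be the map for which they vanish. Then
\[
\|f_\theta-g\|_{C^0}\le C\sigma,\qquad\|f_\theta-g\|_{C^1}\le\rho,
\]
and $f_\theta=g$ within distance $\rho$ of the orbit of $z$. So this orbit, its regularity and $\N$ do not depend on the free coordinates. By (F5), the values of $Q$, $J_I$ and $\Delta_I$ at a given label vary only by bounded factors when $|I|\le Ct$.

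Fix a large integer $n_0$ and a large constant $C_0\ge4$, to be specified in the next proof. Put $K_0:=\bigcup_{i\le n_0}\Fix g^i$. Let $\z,\z'$ be free sites, possibly equal, and let $I=[-m',m]$. We say that $(\z,\z',I)$ \emph{controls} a sequence of points $(y_j)$ if
\begin{enumerate}
\item[(C1)] $|y_m-\z|\le\rho/3$ and $|y_{-m'-1}-\z'|\le\rho/3$;
\item[(C2)] $y_j$ is at distance at least $2\rho$ from $\z$ and $\z'$ for $-m'\le j<m$;
\item[(C3)] $\z$ and $\z'$ are at distance at least $C_0\rho$ from $K_0$.
\end{enumerate}

\begin{lemma}\label{lem:kick}
Fix all coordinates except $\theta_\z$ and $\theta_{\z'}$, and let $f^0$ be the map for which these vanish. Suppose that $(\z,\z',I)$ controls a periodic orbit $(p_j)$ of $f^0$. Then the random point $p_0(\theta)$ has a density $\varphi$ that vanishes outside $B_I(p_0,\delta_0)$, and
\[
\varphi\le C\sigma^{-d}J_I(p_0)\ \text{ everywhere},\qquad
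\varphi\ge c\,\sigma^{-d}J_I(p_0)\ \text{ on }B_I(p_0,c\sigma).
\]
Bowen balls and Jacobians refer here to $f^0$.
\end{lemma}

\begin{proof}
Let $\pi^u$ and $\pi^s$ be the projections onto $E^u(p_m)$ and $E^s(p_{-m'})$ given by the splittings of $f^0$ at these points. On $B_I(p_0,\delta_0)$ define
\[
\Xi(y):=\big(\pi^u((f^0)^my-p_m),\ \pi^s((f^0)^{-m'}y-p_{-m'})\big).
\]
This map is injective. Indeed, the difference of two orbits in the Bowen ball evolves by averages of $Df^0$ over short segments, and these preserve the unstable cones. If $\Xi(y)=\Xi(y')$, the difference lies in $E^u$ at time $-m'$, hence in the unstable cone at time $m$. There it also lies in $E^s$, so it is zero. Writing $D\Xi$ in the splitting at $y$ shows that $|\det D\Xi|\asymp J_I(p_0)$.

We have $|p_j(\theta)-p_j|\le C\sigma=o(\rho)$. By (C2), $(p_j(\theta))_{j\in I}$ is thus an orbit segment of $f^0$, and
\[
\Xi(p_0(\theta))=\big(\pi^u(p_m(\theta)-p_m),\ \pi^s(p_{-m'}(\theta)-p_{-m'})\big).
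\]
We vary $\theta_\z$ in a direction $v\in E^u(p_{m+1})$ and $\theta_{\z'}$ in a direction $v'\in E^s(p_{-m'})$. These directions span a $d$-dimensional subspace $F$ of the parameter space. If $\z=\z'$, the two base points are $O(\rho)$-close and the two subspaces are uniformly transverse.

Let $|v|,|v'|\le1$. The derivative $\dot p_j$ of $p_j(\theta)$ is the bounded solution of
\[
\dot p_{j+1}=Df_\theta\,\dot p_j+\sigma\omega_j,\qquad \omega_j:=\psi_\z(p_j(\theta))\,v+\psi_{\z'}(p_j(\theta))\,v' .
\]
With $\Pi^u,\Pi^s$ the hyperbolic projections along the orbit $(p_j(\theta))$, this gives $|\dot p_j|\le C\sigma$ and
\[
\Pi^u\dot p_m=-\sigma\sum_{j\ge m}Df_\theta^{\,m-j-1}\Pi^u\omega_j,\qquad
\Pi^s\dot p_{-m'}=\sigma\sum_{j<-m'}Df_\theta^{-m'-j-1}\Pi^s\omega_j .
\]
Whenever $\psi_{\z'}(p_j(\theta))\ne0$, the point $p_{j+1}(\theta)$ is $O(\rho)$-close to $p_{-m'}$, so $\Pi^uv'=o(1)$ there. Thus $v'$ contributes $o(\sigma)$ to the first sum, and likewise $v$ to the second.

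By (C1) we have $\psi_\z(p_m(\theta))=\psi_{\z'}(p_{-m'-1}(\theta))=1$. Two visits to the support of $\psi_\z$ at most $n_0$ steps apart would, by (F2), put a point of $K_0$ within $C\rho$ of $\z$. This contradicts (C3) if $C_0$ is large, and the same holds for $\z'$. Hence the derivative of $\Xi(p_0(\theta))$ along $F$ is
\[
(v,v')\mapsto\sigma\Big[\big(-Df^0(p_m)^{-1}v,\ v'\big)+O(e^{-\chi n_0})+o(1)\Big].
\]
For large $n_0$, the bracket is a small perturbation of a fixed isomorphism.

The slices of the parameter cube parallel to $F$ are convex. On each of them $\theta\mapsto\Xi(p_0(\theta))$ is therefore injective, with Jacobian $\asymp\sigma^d$. So $\theta\mapsto p_0(\theta)$ sends Lebesgue measure on a slice to a measure of density $\asymp\sigma^{-d}J_I(p_0)$ on its image. Integrating over the slices gives the upper bound.

If a slice passes close enough to the centre of the cube, its image under $\Xi(p_0(\cdot))$ contains a ball of radius $c\sigma$ around $0$. Now $|\Xi|\le C\delta$ on $B_I(p_0,\delta)$, and $\Xi$ is injective. So, for a smaller $c$, the image of the slice under $p_0(\cdot)$ contains $B_I(p_0,c\sigma)$. These slices form a fixed positive proportion of all slices, which gives the lower bound.
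\end{proof}

Controls are found by a pigeonhole argument. Let $K$ be a finite set containing $K_0$ and the orbit of $z$. For a sequence $(y_j)$ and $D>0$, let $S(D)$ be the largest interval of integers containing $0$ on which $\dist(y_j,K)<D$. These intervals increase with $D$.

\begin{lemma}\label{lem:win}
Suppose that $S(D)=S(D+2C_0\rho)=[-m',m-1]$ is finite and nonempty. Choose sites $\z,\z'$ within $\rho/4$ of $y_m$ and $y_{-m'-1}$. They are free and at distance at least $C_0\rho$ from $K$. Moreover $(\z,\z',[-m',m])$ controls every sequence that stays within $\rho/12$ of $(y_j)$ for $-m'-1\le j\le m$.
\end{lemma}

\begin{proof}
Both sites are at distance at least $D+2C_0\rho-\rho/4$ from $K$. The points $y_j$ with $-m'\le j<m$ are at distance less than $D$ from $K$.
\end{proof}

\subsection{Periodic points do not cluster}

\begin{proposition}\label{pro:mass}
Let $\B$ be the event that $z$ is regular and that some ball $U$ of radius $r'$, centred in $B(z,2r)$, satisfies
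\[
Q(U)>e^{t^{2/3}}(r'^d+Q_*).
\]
Then $\P(\B)\le e^{-t^3}$ for large $t$.
\end{proposition}

\begin{proof}
Freeze at level $\ell=\lceil t^{3/5}\rceil$ and assume that $z$ is regular. Every ball of the statement lies in one of $e^{Ct}$ fixed balls of radius $2r'$ contained in $B(z,3r)$. Let $U$ be one of these. We bound the moment of order $q=t^4$ of $Q(U)$.

We consider only labels $p$ such that $p_0(\theta)\in U$ for some value of the free coordinates. We take the weight $Q(p)$ and the orbit $(p_j)$ for the map $g$, which changes $Q(U)$ by a bounded factor. By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:follow}
|p_j-z_j|\le C\sigma+6e^{-5\e t}<\rho\qquad(-b\le j\le a).
\end{equation}

Let $K$ be the union of $K_0$, the orbit of $z$ and the $g$-orbits of fewer than $q$ labels. Then $\#K\le t^6$. Apply the pigeonhole principle to $(p_j)$ with the values $D=2C_0\rho i$, $1\le i\le k+2$. There are two cases.
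\begin{enumerate}
\item[(a)] The whole orbit lies within $Ck\rho$ of $K$. We then put $\beta_K(p):=1$.
\item[(b)] Lemma~\ref{lem:win} gives a control $(\z,\z',I)$. It satisfies $|I|\le k$, and $I\supset[-b,a]$ by \eqref{eq:follow}. The points $p_j$ with $-m'\le j<m$ lie within $Ck\rho$ of $K$. We then put $\beta_K(p):=C\sigma^{-d}J_I(p)\,r'^d/\Delta_I(p)$.
\end{enumerate}
In case (b), Lemmas~\ref{lem:kick} and~\ref{lem:geo} show that $p_0(\theta)\in U$ has probability at most $\beta_K(p)$, conditionally on all coordinates except $\theta_\z$ and $\theta_{\z'}$. These two coordinates do not affect the labelled orbits that were put into $K$, because $\z$ and $\z'$ are far from $K$.

We next bound $\sum_pQ(p)\beta_K(p)$. Let $L=\lfloor c\ell\rfloor$, with $c$ so small that points at distance $Ck\rho$ stay within $\delta_0$ for $L$ steps in both time directions. In case (b), record $I$ and a nearest point of $K$ to $p_j$ for each multiple $j$ of $L$ in $[-m',m-1]$. In case (a), record such nearest points over one period. The number of possible records is at most
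\[
R:=Ck^2(\#K)^{k/L+2}\le\exp(Ct^{2/5}\log t).
\]
In case (a) the record determines $p$, by expansiveness. In case (b), the labels with a given record lie in a single set $B_I(y,\delta_0)$. By Lemma~\ref{lem:geo} they contribute at most
\[
C\,\frac{\Delta_I(y)}{J_I(y)}\cdot\frac{\sigma^{-d}J_I(y)\,r'^d}{\Delta_I(y)}=C\sigma^{-d}r'^d .
\]
Hence, for every such $K$,
\[
\sum_pQ(p)\beta_K(p)\le\Gamma:=CR\,\sigma^{-d}(r'^d+Q_*).
\]

Now take labels $p^1,\dots,p^q$, and build $K_i$ from $p^1,\dots,p^{i-1}$. By the conditional bound above and induction on $i$,
\[
\P\big(p^i_0(\theta)\in U\text{ for all }i\le q\big)\le\prod_{i\le q}\beta_{K_i}(p^i).
\]
Multiply by the weights and sum over $p^q$, then over $p^{q-1}$, and so on. We obtain $\E[Q(U)^q]\le(C\Gamma)^q$, so $Q(U)>eC\Gamma$ has probability at most $e^{-t^4}$. Finally $\log(R\sigma^{-d})=O(t^{0.66})=o(t^{2/3})$. A union bound over $U$ completes the proof.
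\end{proof}

Statement (i$'$) holds outside $\B$. To see this, cover $B(z,2r)$ by $Ce^{dC_1\e t}$ balls of radius $r'$ and use \eqref{eq:Qstar} in each of them.

\subsection{Periodic points leave no gaps}
The following lemma turns many small chances into near certainty.

\begin{lemma}\label{lem:boost}
Let $X=(X_1,\dots,X_N)$ have independent coordinates with values in compact metric spaces, and let $E$ be an open subset of their product. A \emph{certificate} of a point $X$ is a set of at most $L$ indices such that every point agreeing with $X$ on these indices belongs to $E$. Suppose that each point of $E$ has a certificate.

Let $G$ be the set of $X\notin E$ such that, for each $i$, resampling $X_i$ alone gives a point of $E$ with probability at least $\eta$. Then
\[
\P(G)\le2^{1-q},\qquad q:=\lfloor\eta N/(8L^2)\rfloor .
\]
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Let $Y$ be an independent copy of $X$, and let $S$ be an independent uniform set of $q$ indices. Let $X^S$ agree with $Y$ on $S$ and with $X$ elsewhere. Then $X^S$ is independent of $S$.

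Call $S$ \emph{critical} for a point if $S$ meets all certificates of that point and no proper subset of $S$ does. A point has at most $L^q$ critical sets of size $q$. Indeed, such a set can be built one index at a time, by taking the first certificate not yet met and choosing one of its elements. Thus
\[
\P(S\text{ is critical for }X^S)\le L^q\Big/\binom Nq .
\]

Now fix $X\in G$ and let $A=\{i\colon X^{\{i\}}\in E\}$. The events $i\in A$ are independent and $\eta N\ge8$. By Chebyshev's inequality, $\#A\ge\eta N/2$ with probability at least $1/2$.

For $i\in A$ choose a certificate $F_i$ of $X^{\{i\}}$. It contains $i$, since $X\notin E$. Join $i$ to the other elements of $F_i\cap A$. This graph on $A$ has average degree at most $2(L-1)$. By Tur\'an's theorem it has an independent set $A'$ of size at least $\#A/(2L)$, which is at least $2qL$ when $\#A\ge\eta N/2$.

Suppose that $S\subset A'$. For each $i\in S$, the set $F_i$ is a certificate of $X^S$ that meets $S$ only in $i$. Every certificate of $X^S$ meets $S$, since $X\notin E$. So $S$ is critical for $X^S$. Comparing the two estimates gives
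\[
\tfrac12\,\P(G)\binom{2qL}{q}\le L^q,
\]
and $\binom{2qL}{q}\ge(2L)^q$.
\end{proof}

\begin{proof}[Proof of \textup{(ii$'$)}]
Freeze at level $\ell=\lceil t^{7/10}\rceil$, so that $\log(1/\sigma)=o(t)$. Assume that $z$ is regular and $\N\ge e^{C_5\e t}$. Then $Q_*\le r'^d$. Let $K$ be the union of $K_0$ and the orbit of $z$, so that $\#K\le Ct$. Put $N:=\lfloor t^{-5}/\rho\rfloor$.

\smallskip
\emph{Step 1: construction of $N$ disjoint controls.}
For the map $g$, let $\gamma^+\subset W^u_\loc(z)$ be an arc of length $cr$ from $z$ to a point $z+cr(e^u+o(1))$. Here $e^u$ is as in Lemma~\ref{lem:geo} and $c$ is small. By Lemma~\ref{lem:reg} and \eqref{eq:norms}, $g^a\gamma^+$ has diameter at least $ce^{-7\e t}$. Let $a_1$ be the first time $j$ at which $g^j\gamma^+$ is not contained in $B(z_j,\delta_0)$. Then $a<a_1\le a+C\e t$, where $C$ does not depend on $C_1$, and
\begin{equation}\label{eq:near}
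|g^jy-z_j|\le Ce^{-\chi(a_1-j)}\qquad(y\in\gamma^+,\ 0\le j\le a_1).
\end{equation}

The function
\[
\phi^+(y):=\max_{0\le j\le a_1}\dist(g^jy,K)
\]
is continuous on $\gamma^+$ and vanishes at $z$. The connected set $g^{a_1}\gamma^+$ has diameter at least $\delta_0$, so it contains a point at distance at least $c/\#K$ from $K$. Hence $\phi^+$ takes every value in $[0,t^{-2}]$. Define $\gamma^-\subset W^s_\loc(z)$, $b_1$ and $\phi^-$ in the same way for $g^{-1}$.

For $1\le i\le N$ put $D_i=it^3\rho$ and choose $y_i^\pm\in\gamma^\pm$ with $\phi^\pm(y_i^\pm)=D_i$. Let $x_i$ be the point of $W^s_\loc(y_i^+)\cap W^u_\loc(y_i^-)$. Then $x_i\in B(z,r/4)$. Its forward and backward $g$-orbits stay within $r$ of those of $y_i^+$ and $y_i^-$ respectively.

Consider the sequence $(g^jx_i)$ and the values $D=D_i-2C_0\rho\,l$, $1\le l\le t^2$. All the intervals $S(D)$ contain $[-b,a]$ and lie in $(-b_1,a_1)$, so two consecutive ones coincide. Lemma~\ref{lem:win} gives a control $(\z_i,\z_i',I_i)$ with $I_i\subset[-b_1,a_1]$. The distances from $\z_i$ and $\z_i'$ to $K$ lie in $[D_i-3C_0t^2\rho,\,D_i+\rho]$. So different indices $i$ have no site in common.

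This construction does not depend on the free coordinates. By \eqref{eq:near}, for $0\le j\le a_1-C\ell$ the point $g^jx_i$ is within $\rho$ of $z_j$, where $f_\theta=g$. The same is true backwards. Hence, for all values of the free coordinates,
\begin{equation}\label{eq:dev}
|f_\theta^jx_i-g^jx_i|\le\sigma e^{C\ell}\le\rho/24\qquad(-b_1\le j\le a_1).
\end{equation}

\smallskip
\emph{Step 2: the first moment.}
Let $X_i=(\theta_{\z_i},\theta_{\z_i'})$ and $U_i=B(x_i,r')$, so that $U_i\subset B(z,r/2)$. Write $\P_i$ and $\E_i$ for probability and expectation over $X_i$, with all other coordinates fixed. We claim that, whatever their values,
\begin{equation}\label{eq:first}
\E_i\,Q(U_i)\ge c\,r'^d .
\end{equation}

Let $f^0$ be the map with $X_i=0$, and let $I=I_i$. Put $V=B_I(x_i,c'\sigma)$ for this map, where $c'$ is half the constant $c$ of Lemma~\ref{lem:kick}. By Lemma~\ref{lem:reg} and the bounds on $a_1$ and $b_1$, the iterates of $U_i$ at the times in $I$ have diameter at most $e^{(C-C_1)\e t}$. So $U_i\subset V$ when $C_1$ is large.

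Let $p\in V$ be a point of period $k$ for $f^0$. By \eqref{eq:dev} and Lemma~\ref{lem:win}, its orbit is controlled by $(\z_i,\z_i',I)$. Also $U_i\subset B_I(p,2c'\sigma)$. Lemma~\ref{lem:kick} gives
\[
\P_i\big(p_0(\theta)\in U_i\big)\ge c\,\sigma^{-d}J_I(x_i)\,r'^d .
\]
It remains to show that $Q(V)\ge c\,\sigma^d/J_I(x_i)$ for the map $f^0$.

Let $V'=B_I(x_i,c'\sigma/2)$. Choose a maximal subset of $V'$ that is $\delta_0$-separated over the times $\bar I$. As $y$ runs over this subset, the sets $B_{\bar I}(y,\delta_0)$ cover $V'$ and the sets $B_{\bar I}(y,\delta_0/2)$ are disjoint. For large $C_2$ we have $I\subset\bar I$ and $\dist(I,\partial\bar I)\ge\e t$, so the smaller sets lie in $V$ by (F1). By (F4) and (F3),
\[
Q(B_{\bar I}(y,\delta_0/2))\ge c/J_{\bar I}(y)\ge c\vol B_{\bar I}(y,\delta_0).
\]
Thus $Q(V)\ge c\vol V'\ge c\,\sigma^d/J_I(x_i)$, which proves \eqref{eq:first}.

\smallskip
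\emph{Step 3: conclusion.}
Fix all coordinates other than $X_1,\dots,X_N$. Let $E$ be the event that $B(z,r/2)$ contains a point of $\Fix f_\theta^k$. It is open. A periodic orbit that realizes it meets at most $L=Ck$ supports of level $\ell$, and these provide a certificate.

Outside $\B$ we have $Q(U_i)\le2e^{t^{2/3}}r'^d$, and always $Q(U_i)\le e^{Ct}$. If $\P_i(\B)\le e^{-t^2}$, then \eqref{eq:first} gives
\[
\P_i(E)\ge\frac{c\,r'^d-e^{Ct-t^2}}{2e^{t^{2/3}}r'^d}\ge\eta:=e^{-2t^{2/3}} .
\]
Since $N\ge t^{-6}e^{t^{7/10}}$, we have $\eta N/(8L^2)\ge t^4$. By Lemma~\ref{lem:boost}, the probability that $E$ fails while $\P_i(\B)\le e^{-t^2}$ for all $i$ is at most $2^{1-t^4}$. By Markov's inequality, the probability that $\P_i(\B)>e^{-t^2}$ for some $i$ is at most $Ne^{t^2}$ times the conditional probability of $\B$.

Integrate over the fixed coordinates and use $N\le e^t$ and Proposition~\ref{pro:mass}. We find that (ii$'$) fails with probability at most $2^{1-t^4}+e^{t+t^2-t^3}$. Together with $\P(\B)$, this is less than $e^{-t^2}$ for large $t$. Theorem~\ref{thm2} is proved.
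\end{proof}

\section{Examples}\label{sec:ex}

For a hyperbolic automorphism, \eqref{eq:kappa} reduces to $\kappa=d/h$. The first example shows that irreducible automorphisms behave like typical maps, with arithmetic in the place of randomness. The ratio $h/d$ also governs the dissipation times studied in \cite{fw}.

\begin{proposition}
Let $A$ be a hyperbolic automorphism of $\T^d$ whose characteristic polynomial is irreducible over $\mathbb Q$. Then the conclusion of Theorem~\ref{thm1} holds for $A$.
\end{proposition}

\begin{proof}
Choose left eigenvectors $L_1,\dots,L_d$ of $A$ that are Galois conjugate and have algebraic integer entries. The form $F=L_1\cdots L_d$ takes nonzero integer values on $\Z^d\setminus\{0\}$. The set $\Fix A^k$ lifts to the lattice $(A^k-\mathrm{Id})^{-1}\Z^d$, whose covolume is $|\det(A^k-\mathrm{Id})|^{-1}\asymp e^{-kh}$. A nonzero vector $y$ of this lattice satisfies
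\[
C|y|^d\ge|F(y)|=\frac{|F((A^k-\mathrm{Id})y)|}{|\det(A^k-\mathrm{Id})|}\ge ce^{-kh}.
\]
So $\Fix A^k$ is $ce^{-kh/d}$-separated. By Minkowski's second theorem it is $Ce^{-kh/d}$-dense. The density gives the upper bound for $\dist(x,\Fix A^k)$. Lemma~\ref{lem:sparse} with $P_t=\bigcup_{k\le td/h}\Fix A^k$ gives the lower bound. We conclude as in the proof of Theorem~\ref{thm1}.
\end{proof}

The second example shows that ``almost every'' cannot be replaced by ``every''. Let $A$ be the product of two hyperbolic automorphisms of $\T^2$, with positive exponents $\lambda<\Lambda$. It is shown in \cite{stv} that the limit is $2/\lambda$ for Lebesgue measure, and $2/\Lambda$ for some other ergodic measures of positive entropy. Both values are unstable. By Theorem~\ref{thm1}, for almost every $f$ close to $A$, the limit for \emph{every} ergodic measure of positive entropy is close to $4/(\lambda+\Lambda)$.

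The third example compares the formula with the conjecture of \cite{stv}. Let $f$ be a map of $\T^3$ that satisfies Theorem~\ref{thm1}. Let $\mu$ be its SRB measure, and suppose that its exponents are $\lambda_1<0<\lambda_2<\lambda_3$. By \cite{ly,bps} we have $h_\mu(f)=\lambda_2+\lambda_3$ and $\dim_H\mu=2+h_\mu(f)/|\lambda_1|$. Therefore
\[
\frac{\dim_H\mu}{h_\mu(f)}=\frac1{\lambda_3}-\frac1{\lambda_1}+\frac{1-\lambda_2/\lambda_3}{h_\mu(f)},\qquad
\kappa(\mu)=\frac1{\lambda_3}-\frac1{\lambda_1}+\frac{1-\lambda_2/\lambda_3}{h}.
\]
The conjectured lower bound is thus the exact value when $\mu$ has maximal entropy, and it is too large otherwise. The reason is that the orbit realizing the first return need not be typical for $\mu$ once it has left the orbit of the centre.

\section{Application to the recurrence dimension}\label{sec:ap}

For a set $Y\subset M$ and $q\in\R$, form the sums
\[
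\sum_ie^{-q\tau(B(x_i,r_i))}\,r_i^{\,\alpha}
\]
over countable covers of $Y$ by balls of radii $r_i\le\delta$. Take the infimum over the covers and let $\delta\to0$. Let $\alpha(Y,q)$ be the infimum of the $\alpha$ for which the result is zero. The recurrence spectrum of a measure \cite{acs} is
\[
\alpha^\mu(q):=\inf\{\alpha(Y,q)\colon\mu(Y)=1\}.
\]
By a theorem of Chazottes and Saussol \cite{cs}, $\alpha^\mu(q)$ is the essential supremum of
\[
d_{\mu,q}(x):=\liminf_{r\to0}\inf_{y\in B(x,r)}\frac{\log\mu(B(y,r))+q\,\tau(B(y,r))}{\log r}.
\]
In \cite{stv} the spectrum was computed on surfaces for $q\le0$, and estimated in higher dimension. The uniformity in Theorem~\ref{thm2} gives it for all $q$.

\begin{corollary}
For almost every balanced Anosov diffeomorphism of $\T^d$, every ergodic measure $\mu$ of positive entropy and every $q\in\R$,
\[
\alpha^\mu(q)=\dim_H\mu-q\,\kappa(\mu).
\]
\end{corollary}

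\begin{proof}
Let $x$ be typical for $\mu$ and let $y\in B(x,r)$. Since $B(y,r)\subset B(x,2r)$, Theorem~\ref{thm1} gives $\tau(B(y,r))\ge(\kappa(\mu)-o(1))\log(1/r)$. The opposite bound follows from \eqref{eq:up} with $t=\lceil\log(1/r)\rceil$. Both bounds are uniform in $y$.

The same inclusion, the choice $y=x$ and exact dimensionality \cite{bps} show that $\inf_y\log\mu(B(y,r))/\log r$ tends to $\dim_H\mu$. Hence $d_{\mu,q}(x)=\dim_H\mu-q\kappa(\mu)$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acs} V.~Afraimovich, J.-R.~Chazottes and B.~Saussol, \emph{Pointwise dimensions for Poincar\'e recurrences associated with maps and special flows}, Discrete Contin. Dyn. Syst. 9 (2003), 263--280.

\bibitem{bps} L.~Barreira, Ya.~Pesin and J.~Schmeling, \emph{Dimension and product structure of hyperbolic measures}, Ann. of Math. 149 (1999), 755--783.

\bibitem{br} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

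\bibitem{cs} J.-R.~Chazottes and B.~Saussol, \emph{On pointwise dimensions and spectra of measures}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 719--723.

\bibitem{f1} K.~Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem{f2} K.~Falconer, \emph{Generalized dimensions of measures on almost self-affine sets}, Nonlinearity 23 (2010), 1047--1069.

\bibitem{fw} A.~Fannjiang and L.~Wo{\l}owski, \emph{Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional torus}, J. Stat. Phys. 113 (2003), 335--378.

\bibitem{hsv} M.~Hirata, B.~Saussol and S.~Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. 206 (1999), 33--55.

\bibitem{hsy} B.~Hunt, T.~Sauer and J.~Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

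\bibitem{jps} T.~Jordan, M.~Pollicott and K.~Simon, \emph{Hausdorff dimension for randomly perturbed self affine attractors}, Comm. Math. Phys. 270 (2007), 519--544.

\bibitem{kah} V.~Kaloshin and B.~Hunt, \emph{A stretched exponential bound on the rate of growth of the number of periodic points for prevalent diffeomorphisms}, arXiv:math/0012224.

\bibitem{kh} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{ly} F.~Ledrappier and L.-S.~Young, \emph{The metric entropy of diffeomorphisms, I and II}, Ann. of Math. 122 (1985), 509--574.

\bibitem{ma} A.~Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.

\bibitem{o} K.~Oliveira, \emph{Every expanding measure has the nonuniform specification property}, arXiv:1007.1449.

\bibitem{ot} K.~Oliveira and X.~Tian, \emph{Non-uniform hyperbolicity and non-uniform specification}, Trans. Amer. Math. Soc. 365 (2013), 4371--4392.

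\bibitem{pp} J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. 37 (2024), 235--243.

\bibitem{stv1} B.~Saussol, S.~Troubetzkoy and S.~Vaienti, \emph{Recurrence, dimensions and Lyapunov exponents}, J. Stat. Phys. 106 (2002), 623--634.

\bibitem{stv} B.~Saussol, S.~Troubetzkoy and S.~Vaienti, \emph{Recurrence and Lyapunov exponents}, Mosc. Math. J. 3 (2003), 189--203; arXiv:math/0205169.

\bibitem{sch} S.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998), 334--350.

\bibitem{ts} M.~Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, Acta Math. 194 (2005), 37--132.

\bibitem{v} P.~Varandas, \emph{Entropy and Poincar\'e recurrence from a geometrical viewpoint}, arXiv:0809.2938.

\end{thebibliography}

\end{document}
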